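\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\an}{\mathrm{an}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\title{Splitting of finite morphisms over polydiscs and skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi:V'\to V$ be a finite surjective morphism of irreducible projective varieties over an algebraically closed non-Archimedean field. Welliaveetil proved that, for $V$ normal, the size of the largest polydisc around a point over which $\phi$ splits is constant along the fibres of a retraction of $V^{\an}$ onto a finite simplicial complex. We give a short proof. Its main step, which comes from Dickson's lemma, is that the sheets of a split covering can be told apart by a function whose degree is bounded independently of the polydisc. Splitting is therefore a first order condition, and one application of the Hrushovski--Loeser retraction theorem finishes the argument. Normality is not needed.
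\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the size of the neighbourhoods over which a finite morphism becomes a trivial covering of Berkovich spaces. The projective line already shows what to expect. Throughout, $k$ is an algebraically closed field, complete for a non-trivial non-Archimedean absolute value.

\begin{es}
Suppose that $k$ has mixed characteristic $(0,p)$ and consider $z\mapsto z^p$. The preimage of the open disc of centre $a\neq0$ and radius $r$ consists of $p$ copies of that disc exactly when $r\le |p|^{p/(p-1)}|a|$. The largest such radius depends only on $|a|$. It therefore factors through the retraction of $\PP^{1,\an}_k$ onto the segment joining $0$ to $\infty$.
\end{es}

In higher dimension, discs are replaced by polydiscs of an ambient projective space. Let $\phi:V'\to V$ be a finite surjective morphism of irreducible projective $k$-varieties, and fix an embedding $V\subset\PP^n_k$ with coordinates $T_0,\dots,T_n$. The charts $A_i=\{|T_j|\le|T_i|\text{ for all }j\}$ cover $\PP^{n,\an}_k$.

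By an \emph{extension} we mean an algebraically closed complete real valued field extension. For an extension $L$ of $k$, the notation $x\in V^{\an}(L)$ means that $x\in V^{\an}$ is given together with a point $x_L=[x_0:\dots:x_n]\in V(L)$ lying over it. If $x_i\ne0$ and $r=(r_j)_{j\ne i}\in\R_{>0}^n$, put
\[
B_i(x_L,r)=\{\,|T_j/T_i-x_j/x_i|<r_j\text{ for all }j\neq i\,\}\subset\PP^{n,\an}_L .
\]
Weak inequalities define the closed polydisc $\bar B_i(x_L,r)$. Let $\cO_{x_L}$ be the family of all $B_i(x_L,r)$ with $x\in A_i$ and $r\in(0,1]^n$ (see Remark \ref{charts} for a variant). The \emph{polyradius} $h_L(W)=(h_{tj})_{0\le t,j\le n}$ of $W\in\cO_{x_L}$ is given by
\[
h_{tj}=\sup_W|T_j/T_t-x_j/x_t|\quad\text{if }x\in A_t\text{ and }j\ne t,\qquad h_{tj}=1\quad\text{otherwise.}
\]
Polyradii are compared by means of the set $S$ of functions $g:\R_{>0}^{(n+1)^2}\to\R_{>0}$ which are continuous, non-decreasing in each variable, and definable in the ordered group $\R_{>0}$.

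We say that $\phi$ \emph{splits over} a set $W\subset\PP^{n,\an}_L$ if the preimage of $W\cap V_L^{\an}$ under $\phi_L^{\an}$ is a disjoint union of relatively open sets, called \emph{sheets}, each of which is mapped homeomorphically onto $W\cap V^{\an}_L$. This property passes to subsets of $W$.

\begin{thm}\label{main}
There are a generalised real interval $I$, with end point $e$, and a deformation retraction $\psi:I\times V^{\an}\to V^{\an}$ with the following properties.
\begin{enumerate}
\item The image $\Upsilon=\psi(e,V^{\an})$ is homeomorphic to a finite simplicial complex.
\item For every $g\in S$ there is a function $M_g:\Upsilon\to\R_{\ge0}$, not identically zero and with $\log M_g$ piecewise linear, such that the following holds for every extension $L$ and every $x\in V^{\an}(L)$. Put $\gamma=\psi(e,x)$. If $M_g(\gamma)=0$, then $\phi$ splits over no member of $\cO_{x_L}$. Otherwise
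\[
M_g(\gamma)=\max\{\,g(h_L(W)) : W\in\cO_{x_L},\ \phi\text{ splits over }W\,\},
\]
and in particular this maximum is attained.
\end{enumerate}
\end{thm}

This contains the main result of Welliaveetil \cite[Theorem 1.7]{W}, in which $V$ is normal and $\psi$ may depend on $g$. As there, piecewise linear means definable in the value group (Section \ref{mt}), and does not imply continuity. On curves the theorem is akin to results of Baldassarri \cite{Bal} and Poineau--Pulita \cite{PP} on radii of convergence of differential equations.

We keep the plan of \cite{W}, which is to prove that splitting is a definable condition and then apply the retraction theorem of Hrushovski and Loeser \cite{HL}. Some such retraction theorem is unavoidable, since assertion (1) is one even when $\phi$ is the identity. What concerns $\phi$ is the definability. In \cite{W} it is derived on spaces of stably dominated types from the version of the retraction theorem with parameters, the finiteness of homotopy types in families, an expansion of the value group to a real closed field, and Beth's theorem. It is then carried over to Berkovich spaces with the help of Bosch's theorem on formal fibres. We replace all of this by one degree bound, Theorem \ref{approx}, which allows us to write down the defining formula.

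The variation of connected components in families has also been studied through reduced fibre theorems, by Abbes--Saito \cite{AS}, Poineau \cite{P1} and Ducros \cite{D}. Our degree bound is in the spirit of those results, and of the boundedness theorem of Alexeev--Knutson \cite{AK}, but uses none of them. It combines two known ideas. One is to compute dimensions by counting the values of a valuation of full rank, as in \cite{O,KK}. The other is that only finitely many monomial ideals have a given Hilbert function \cite{M}. Functions of bounded degree over a spherically complete field were used to prove a different definability statement by Poineau \cite{P2}.

Section 2 lists the results we quote. Section 3 proves the degree bound, and Section 4 turns it into a criterion for splitting. Theorem \ref{main} is proved in Section 5, and Section 6 returns to the projective line.

\medskip
\noindent\emph{Notation.} Absolute values are written multiplicatively. The valuation ring of $L$ is $L^\circ$ and its residue field is $\tilde L$. For tuples, $s<r$ means that $s_j<r_j$ for every $j$. We write $\phi$ also for $\phi_L$ and $\phi_L^{\an}$. The theorem only involves topological spaces, so we take $V$ and $V'$ to be reduced.

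\section{Preliminaries}

\subsection{Berkovich spaces}
We use three standard facts from \cite{Ber,BGR}.
\begin{enumerate}
\item[(B1)] The analytification of a projective $L$-variety $X$ is compact, Hausdorff and locally path connected. Every $y\in X^{\an}$ lies under a point $y_{L'}\in X(L')$ for some extension $L'$ of $L$. For a finite morphism to $X$, the fibre over $y_{L'}$ maps onto the fibre over $y$.
\item[(B2)] Let $R$ be a finite $L[u_1,\dots,u_m]$-algebra, and let $U\subset(\operatorname{Spec}R)^{\an}$ be defined by $|u_1|,\dots,|u_m|\le1$. Every locally constant function $U\to L$ is a uniform limit of elements of $R$. Indeed $U$ is affinoid, $R$ has dense image in its algebra, and locally constant functions are analytic by Tate's acyclicity theorem.
\item[(B3)] Every $L$ has a spherically complete extension with value group $\R_{>0}$. Over such a field, every finite dimensional ultrametric normed space has an orthonormal basis \cite[2.4.4]{BGR}.
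\end{enumerate}

\subsection{The polydiscs $\cO_{x_L}$}

\begin{lem}\label{radii}
Let $W=B_i(x_L,r)\in\cO_{x_L}$, with $x\in A_i$. Put $z_j=|x_j/x_i|$ and $r_i=0$. If $z_t=1$, that is if $x\in A_t$, then
\[
h_{tj}=\max(r_j,\,z_jr_t)\qquad(j\neq t).
\]
Moreover, $W$ has the form $B_t(x_L,r')$ if and only if $z_jr_t\le r_j$ for all $j\ne i$.
\end{lem}

\begin{proof}
Normalise $x_i=1$ and put $v_j=T_j/T_i-x_j$, so that $v_i=0$. On the residue class of $x_L$ we have $|T_j/T_t-x_j/x_t|=|x_tv_j-x_jv_t|$, which gives the formula. It also shows that $B_t(x_L,(h_{tj})_{j\ne t})$, the only candidate for $B_t(x_L,r')$, is defined by $|v_j|<\max(r_j,z_jr_t)$ for $j\neq i$.
\end{proof}

\begin{rem}\label{charts}
It is stated in \cite{W} that all the charts containing $x$ give the same polydiscs. By the lemma, this fails for $x=[1:1:1]$ and $r_1\ne r_2$. The family $\cO_{x_L}$ can thus be understood in two ways: the sets which are polydiscs in \emph{some} chart containing $x$, as above, or those which are polydiscs in \emph{every} such chart. Our $h_L$ agrees with that of \cite{W} wherever the latter is defined, and we prove Theorem \ref{main} for both readings at once.

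Given $i$ and $z=(z_j)$, call $r\in(0,1]^n$ \emph{admissible}, without further condition in the first reading, and subject to the inequalities of Lemma \ref{radii} for all $t$ with $z_t=1$ in the second. In both cases the admissible radii form a closed subset of $\R_{>0}^n$ which contains $(\varepsilon,\dots,\varepsilon)$ for $0<\varepsilon\le1$.
\end{rem}

\subsection{Model theory}\label{mt}
A subset of $\R_{\ge0}^l$ is \emph{semilinear} if it is a finite Boolean combination of sets $\{az^\alpha\le bz^\beta\}$, with $a,b\in\R_{\ge0}$ and $\alpha,\beta\in\N^l$. A function is semilinear if its graph is; this is what we mean when we call its logarithm piecewise linear. Divisible ordered abelian groups eliminate quantifiers. Hence the functions in $S$ are semilinear, and so is anything defined from semilinear sets by a first order formula, for instance a supremum.

We use the language of valued fields with one sort for the field and one for the absolute values. The next result goes back to A.~Robinson; see \cite[Theorem 2.1.1]{HHM}.

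\begin{thm}\label{QE}
Non-trivially valued algebraically closed fields eliminate quantifiers in this language. In particular:
\begin{enumerate}
\item a first order statement with parameters in $L$ holds in $L$ if and only if it holds in any given extension of $L$;
\item a formula with parameters in $k$, whose free variables are a point $y$ of an affine $k$-variety and a tuple $s$ of absolute values, is equivalent in all extensions of $k$ to a single Boolean combination of inequalities $|P(y)|s^\alpha\le|Q(y)|s^\beta$, with $P$ and $Q$ regular functions over $k$.
\end{enumerate}
\end{thm}

For a homogeneous polynomial $P$ over $k$, let $\langle P\rangle$ be the function $|P|/\max_j|T_j|^{\deg P}$ on $V^{\an}$. We need the theorem of Hrushovski and Loeser only in the following form \cite[Theorem 11.1.1(1), Corollary 14.1.6, Theorem 14.2.1]{HL}.

\begin{thm}\label{HL}
Let $\tau=(\langle P_1\rangle,\dots,\langle P_l\rangle)$ be a finite tuple of such functions. There are a generalised real interval $I$ and a deformation retraction $\psi:I\times V^{\an}\to V^{\an}$ such that $\tau(\psi(t,x))=\tau(x)$ for all $t$ and $x$. Its image $\Upsilon$ is homeomorphic to a finite simplicial complex. It can be identified homeomorphically with a semilinear set in such a way that $\tau|_\Upsilon$ is semilinear.
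\end{thm}

\section{An application of Dickson's lemma}

The aim of this section is Theorem \ref{approx}. We start with a variant of the finiteness of the set of monomial ideals with a given Hilbert function \cite{M}. Let $\epsilon_1,\dots,\epsilon_m$ be the standard basis of $\mathbb Q^m$, and write $|\alpha|$ for the sum of the coordinates of $\alpha\in\mathbb Q^m$.

\begin{lem}\label{dickson}
Fix $q\ge1$ and a function $\eta:\N\to\N$ with $\eta(j)=O(j^m)$. Let $E$ be the set of pairs $(j,\alpha)\in\N\times(\frac1q\N)^m$ with $|\alpha|\le j$. Only finitely many functions $\mu:E\to\N$ satisfy
\begin{enumerate}
\item[(a)] $\mu(j,\alpha)\le\mu(j+1,\alpha+\epsilon)$ for all $(j,\alpha)\in E$ and $\epsilon\in\{0,\epsilon_1,\dots,\epsilon_m\}$;
\item[(b)] $\sum_\alpha\mu(j,\alpha)=\eta(j)$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $E$ the partial order generated by the steps in (a). In the coordinates $(j-|\alpha|,\alpha)$, these steps add the basis vectors of $\N^{m+1}$. Sorting by fractional parts, we see that $E$ is a finite disjoint union of copies of $\N^{m+1}$. By Dickson's lemma, every subset of $E$ has finitely many minimal elements.

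Conditions (a) and (b) give $\mu(j,\alpha)\binom{l+m}{m}\le\eta(j+l)$ for all $l$. Letting $l\to\infty$, we find a constant $C$ which bounds all the functions $\mu$. If there were infinitely many of them, a diagonal argument would give distinct functions $\mu_1,\mu_2,\dots$ converging pointwise to a function $\mu$, which again satisfies (a) and (b). For large $\nu$, the functions $\mu_\nu$ and $\mu$ agree on the minimal elements of the sets $\{\mu\ge1\},\dots,\{\mu\ge C\}$. Then $\mu_\nu\ge\mu$ by (a), and so $\mu_\nu=\mu$ by (b). This is a contradiction.
\end{proof}

\begin{thm}\label{approx}
Let $X$ be an integral projective $k$-variety of dimension $m$, let $\cL$ be an ample line bundle on $X$, and put $H_j=H^0(X,\cL^{j})$. There is an integer $N$ with the following property. Let $L$ be an extension of $k$, let $t_0,\dots,t_m\in H_1\otimes L$ have no common zero, and let
\[
U=\{\,|t_a|\le|t_0|\text{ for all }a\,\}\subset X_L^{\an}.
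\]
Then for every locally constant function $c:U\to L^\circ$ there is $f\in t_0^{-N}(H_N\otimes L)$ with $|f-c|<1$ on $U$.
\end{thm}

\begin{proof}
Let $\delta$ be the degree of $X$ with respect to $\cL$. Apply Lemma \ref{dickson} with $q=\delta!$ and $\eta(j)=\dim H_j$. For each of the finitely many functions $\mu$, the sequence $\mu(j,0)$ is non-decreasing and bounded. Choose $N$ so that all these sequences are constant for $j\ge N$. This $N$ depends only on $X$ and $\cL$.

\smallskip
\emph{Step 1: enlarging the field.} The $t_a$ define a finite surjective morphism $X_L\to\PP^m_L$ of degree $\delta$. Put $u_a=t_a/t_0$ and $R_j=t_0^{-j}(H_j\otimes L)$. The increasing union $R=\bigcup_jR_j$ is the ring of regular functions on $\{t_0\ne0\}$. It is a domain, finite over $L[u]=L[u_1,\dots,u_m]$. Write $\|\cdot\|$ for the supremum norm on the compact set $U$.

By (B2) there is $f_0\in R$ with $\|f_0-c\|<1$, and it suffices to find $f\in R_N$ with $\|f-f_0\|<1$. By (B1) and Theorem \ref{QE}(1), this inequality holds as soon as $|f-f_0|<1$ at the $L$-points of $U$. Since $R_N$ is finite dimensional, the existence of $f$ is then a first order statement. We may therefore enlarge $L$, and assume that it is as in (B3).

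\smallskip
\emph{Step 2: leading exponents.} Let $f\in R_j$ have characteristic polynomial $Y^\delta+b_1Y^{\delta-1}+\dots+b_\delta$ over $L(u)$. Since $t_0^jf$ is a section of $\cL^j$ and $\PP^m_L$ is normal, $t_0^{lj}b_l$ is a section of $\cO(lj)$. Thus $b_l$ is a polynomial of degree at most $lj$. By lying over for $L[u][f]\subset R$, the values of $f$ on a fibre of $\operatorname{Spec}R\to\mathbb A^m_L$ are exactly the roots of the specialised characteristic polynomial. Hence
\begin{equation}\label{sup}
\|f\|=\max_l\|b_l\|^{1/l},
\end{equation}
where $\|b_l\|$ is the Gauss norm.

Order $\mathbb Q^m$ lexicographically, and likewise the divisible group $\Gamma=\R_{>0}\times\mathbb Q^m$. We write $\Gamma$ multiplicatively, with neutral element $(1,0)$. The formula
\[
w\Big(\sum a_\alpha u^\alpha\Big)=\max_{a_\alpha\neq0}\,(|a_\alpha|,\alpha)
\]
defines a valuation on $L(u)$, which refines the Gauss norm by the leading exponent of the reduction. Extend $w$ to an algebraic closure of $L(u)$. For $f\in R$, put $w(f)=\max_\sigma w(\sigma f)$, where $\sigma$ runs over the $L[u]$-embeddings of $R$ in this algebraic closure. Then
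\[
w(f+f')\le\max(w(f),w(f')),\qquad w(bf)=w(b)w(f)\quad(b\in L[u]).
\]
The $\sigma f$ are the roots of the characteristic polynomial, so $w(f)=\max_lw(b_l)^{1/l}$. Together with \eqref{sup} and the bound on $\deg b_l$, this shows that for $0\ne f\in R_j$
\begin{equation}\label{lead}
w(f)=(\|f\|,\alpha)\qquad\text{with }(j,\alpha)\in E.
\end{equation}

\smallskip
\emph{Step 3: counting.} Let $F_j$ be the image of $\{f\in R_j:\|f\|\le1\}$ in the ring
\[
\{f\in R:\|f\|\le1\}/\{f\in R:\|f\|<1\}.
\]
As $R_j$ has an orthonormal basis, $\dim_{\tilde L}F_j=\eta(j)$. When $\|f\|=1$, the exponent $\alpha$ in \eqref{lead} depends only on the class of $f$, by the ultrametric inequality. We call it the degree of that class, and give $0$ the degree $-\infty$. The classes in $F_j$ of degree $\le\alpha$, and those of degree $<\alpha$, form subspaces $F_j^{\le\alpha}$ and $F_j^{<\alpha}$. Put
\[
\mu(j,\alpha)=\dim_{\tilde L}F_j^{\le\alpha}/F_j^{<\alpha}\qquad((j,\alpha)\in E).
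\]
Condition (b) of Lemma \ref{dickson} holds by \eqref{lead}. Condition (a) holds because the inclusion $F_j\subset F_{j+1}$ preserves degrees, while multiplication by $u_a$ maps $F_j$ into $F_{j+1}$ and adds $\epsilon_a$ to degrees. No non-zero class has degree $<0$, so $\mu(j,0)=\dim F_j^{\le0}$. The choice of $N$ now gives
\[
F_j^{\le0}=F_N^{\le0}\qquad\text{for all }j\ge N.
\]

\smallskip
\emph{Step 4: conclusion.} Let $c_1,\dots,c_d\in L^\circ$ be the values of $c$. Then $\|f_0\|\le1$ and $\|\prod_a(f_0-c_a)\|<1$. If $w(\sigma f_0)>(1,0)$ for some $\sigma$, then
\[
w\Big(\sigma\prod_a(f_0-c_a)\Big)=w(\sigma f_0)^d>(1,0),
\]
which contradicts \eqref{lead}. So $w(f_0)\le(1,0)$, and the class of $f_0$ lies in $F_j^{\le0}$ for large $j$. It therefore lies in $F_N$, which means that $\|f-f_0\|<1$ for some $f\in R_N$.
\end{proof}

\section{A criterion for splitting}

From now on $m=\dim V$, and $H_j$ and $N$ are those of Theorem \ref{approx} for $X=V'$ and $\cL=\phi^*\cO(1)$. Put $V_i=V\cap\{T_i\ne0\}$ and $\mathcal F_i=T_i^{-N}H_N$. The latter is a finite dimensional $k$-vector space of regular functions on $\phi^{-1}(V_i)$.

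In this section we fix $i$, an extension $L$ and a point $x_L\in V_i(L)$. We write $B(r)=B_i(x_L,r)$ and $\bar B(s)=\bar B_i(x_L,s)$. A Noether normalisation adapted to $B(r)$ brings us to the situation of Theorem \ref{approx}.

\begin{lem}\label{poly}
Let $s<r$ belong to $|L^\times|^n$, and let $c:\phi^{-1}(B(r))\to L^\circ$ be locally constant. There is $f\in\mathcal F_i\otimes L$ with $|f-c|<1$ on $\phi^{-1}(\bar B(s))$.
\end{lem}

\begin{proof}
Let $\ell_0=T_i$, and let $\ell_1,\dots,\ell_n$ be the forms $(T_j-(x_j/x_i)T_i)/\rho_j$ for $j\ne i$, where $|\rho_j|=r_j$. These coordinates define a reduction map $\mathrm{red}:\PP^{n,\an}_L\to\PP^n_{\tilde L}$. Its fibres over closed points are open, and $B(r)$ is the fibre over $o=[1:0:\dots:0]$. It maps $V_L^{\an}$ into the special fibre $Z$ of the closure of $V_L$ in $\PP^n_{L^\circ}$. By flatness $Z$ has dimension $m$.

The only common zero of $\ell_1,\dots,\ell_n$ is $o$, and $\tilde L$ is infinite. We can therefore choose successively $L^\circ$-linear combinations $t_1,\dots,t_m$ of $\ell_1,\dots,\ell_n$ whose reductions cut out a finite subset $\Phi$ of $Z$. This set contains $o$. Choose also $t_0\in\ell_0+\sum_{j\ge1}L^\circ\ell_j$ whose reduction vanishes at no point of $\Phi$. Then $t_0,\dots,t_m$ have no common zero on $V_L$, and
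\[
\Omega:=\{p\in V_L^{\an}:|t_a(p)|<|t_0(p)|\text{ for }1\le a\le m\}=\coprod_{y\in\Phi}\mathrm{red}^{-1}(y)\cap V_L^{\an}.
\]
So $B(r)\cap V_L^{\an}$ is open and closed in $\Omega$, and $c$ extends by zero to a locally constant function on $\phi^{-1}(\Omega)$.

Take $\lambda\in L$ with $\max_js_j/r_j\le|\lambda|<1$. On $\bar B(s)$ we have $|t_0/T_i-1|<1$ and $|t_a|\le|\lambda t_0|$ for $a\ge1$. The domain $U$ defined by the pullbacks of $t_0,t_1/\lambda,\dots,t_m/\lambda$ therefore satisfies
\[
\phi^{-1}(\bar B(s))\subset U\subset\phi^{-1}(\Omega).
\]
Theorem \ref{approx} gives $f_1\in t_0^{-N}(H_N\otimes L)$ with $|f_1-c|<1$ on $U$. Then $f=(t_0/T_i)^Nf_1$ has the required property.
\end{proof}

\begin{defi}
Let $s\in|L^\times|^n$. Let $f$ be a regular function on $\phi^{-1}(V^\circ)$, where $V^\circ\subset V_L$ is an affine open set whose analytification contains $\bar B(s)\cap V_L^{\an}$. We say that $f$ \emph{labels the fibres over} $\bar B(s)$ if, for every $y\in V(L)\cap\bar B(s)$, the relation
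\[
|f(y')-f(x')|<1\qquad\big(y'\in\phi^{-1}(y),\ x'\in\phi^{-1}(x_L)\big)
\]
is the graph of a bijection between the two fibres.
\end{defi}

Only $L$-points occur in this definition, so it is a first order condition.

\begin{lem}\label{label}
If some $f$ labels the fibres over $\bar B(s)$, then $\phi$ splits over $\bar B(s)$.
\end{lem}

\begin{proof}
For $x'\in\phi^{-1}(x_L)$, let $Y_{x'}$ be the relatively open subset of $\phi^{-1}(\bar B(s))$ on which $|f-f(x')|<1$. Taking $y=x_L$ in the definition shows that these sets are disjoint. By Theorem \ref{QE}(1), $f$ still labels the fibres over every extension of $L$. By (B1), the $Y_{x'}$ therefore cover $\phi^{-1}(\bar B(s))$, and each of them maps bijectively onto $\bar B(s)\cap V_L^{\an}$. They partition a compact space into open sets, so they are compact, and these bijections are homeomorphisms.
\end{proof}

Let $\Theta_i(x_L,s)$ be the statement
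\[
\text{\emph{some $f\in\mathcal F_i\otimes L$ labels the fibres over $\bar B_i(x_L,s)$.}}
\]
Since $\mathcal F_i$ is finite dimensional, this is a first order formula in $(x_L,s)$ with parameters in $k$. It remains true when $s$ decreases.

\begin{prop}\label{crit}
Let $r\in\R_{>0}^n$. Then $\phi$ splits over $B(r)$ if and only if $\Theta_i(x_L,s)$ holds for all $s\in|L^\times|^n$ with $s<r$.
\end{prop}

\begin{proof}
Suppose that $\phi$ splits over $B(r)$, and let $s<r$. As $|L^\times|$ is dense in $\R_{>0}$, we may shrink $r$ and assume that $r\in|L^\times|^n$. Let $c$ be constant on each sheet, with values in $L^\circ$ whose residues are distinct for distinct sheets. Take $f$ as in Lemma \ref{poly}. Two $L$-points $y',x'$ above $\bar B(s)$ satisfy $|f(y')-f(x')|<1$ exactly when they lie on the same sheet. So $f$ labels the fibres.

Conversely, suppose that $\Theta_i(x_L,s)$ holds for all these $s$. By Lemma \ref{label}, $\phi$ splits over each $B(s)$. These sets form a directed open cover of $B(r)$. Hence $\phi$ is a covering map over $B(r)\cap V_L^{\an}$, and all its fibres have the same cardinality. Any loop in the base is compact and so lies in some $B(s)$, which shows that all its lifts are loops. The base is locally path connected, so the covering is trivial over each of its connected components, and these are open. Thus $\phi$ splits over $B(r)$.
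\end{proof}

\section{Proof of the main theorem}

We first show that splitting depends on $x$ only through finitely many functions $\langle P\rangle$.

\begin{prop}\label{def}
There are a tuple $\tau=(\langle T_0\rangle,\dots,\langle T_n\rangle,\langle P_1\rangle,\dots,\langle P_l\rangle)$ and semilinear families of closed sets $D_i(z)\subset\R_{>0}^n$ such that, for every extension $L$, every $x\in V_i^{\an}(L)$ and every $r\in\R_{>0}^n$,
\[
\phi\text{ splits over }B_i(x_L,r)\iff r\in D_i(\tau(x)).
\]
\end{prop}

\begin{proof}
Apply Theorem \ref{QE}(2) to $\Theta_0,\dots,\Theta_n$. Write each regular function on $V_i$ that occurs as $P/T_i^{\deg P}$, so that its absolute value is $\langle P\rangle/\langle T_i\rangle^{\deg P}$. Let $P_1,\dots,P_l$ be all these numerators. We obtain semilinear sets $\Sigma_i$, independent of $L$, such that
\[
\Theta_i(x_L,s)\iff(\tau(x),s)\in\Sigma_i\qquad(s\in|L^\times|^n).
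\]
Put
\[
D_i(z)=\{\,r\in\R_{>0}^n:(z,s)\in\Sigma_i\text{ for all }s\in\R_{>0}^n\text{ with }s<r\,\}.
\]
This family is semilinear. Each $D_i(z)$ is closed, because $s<r$ is an open condition on $r$.

Passing to an extension with value group $\R_{>0}$, we see that the condition $(\tau(x),s)\in\Sigma_i$ is preserved when the real tuple $s$ decreases. By density, it holds for all real $s<r$ as soon as it holds for all $s<r$ in $|L^\times|^n$. Proposition \ref{crit} now gives the result.
\end{proof}

\begin{lem}\label{nonzero}
There are $i$, a point $x\in V(k)\cap A_i$ and $\varepsilon\in(0,1]$ such that $\phi$ splits over $B_i(x,(\varepsilon,\dots,\varepsilon))$.
\end{lem}

\begin{proof}
Choose a dense affine open set $V^\circ\subset V$ over which $\phi_*\cO_{V'}$ is free and all geometric fibres have the same number $d$ of points \cite[9.7.8]{EGA}. Take $x\in V^\circ(k)$ and a chart $A_i$ containing it. Choose a regular function $f$ on $\phi^{-1}(V^\circ)$ whose values at the $d$ points above $x$ lie in $k^\circ$ and have distinct residues.

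The characteristic polynomial of $f$ has coefficients in $\cO(V^\circ)$, and its roots at a point $y$ are the values of $f$ on $\phi^{-1}(y)$. For small $\varepsilon\in|k^\times|$, the set $\bar B_i(x,(\varepsilon,\dots,\varepsilon))\cap V^{\an}$ lies in $(V^\circ)^{\an}$, and on it these coefficients differ from their values at $x$ by less than $1$. On the fibre over any $k$-point of this set, $f$ therefore takes values in $k^\circ$ with the same $d$ residues as on $\phi^{-1}(x)$. That fibre has $d$ points, so $f$ labels the fibres, and Lemma \ref{label} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ and $\Upsilon$ be given by Theorem \ref{HL} for the tuple $\tau$ of Proposition \ref{def}. Assertion (1) holds, and we fix $g\in S$.

Let $x\in V^{\an}(L)$ and $z=\tau(x)$, with first coordinates $z_0,\dots,z_n$. Then $x\in A_i$ if and only if $z_i=1$, and in that case $z_j=|x_j/x_i|$. By Lemma \ref{radii},
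\[
g\big(h_L(B_i(x_L,r))\big)=G_i(z,r)
\]
for a semilinear function $G_i$ which does not depend on $L$, is continuous in $r$, and is at most $g(1,\dots,1)$. Define
\[
\mathsf M(z)=\sup\{\,G_i(z,r):z_i=1,\ r\in D_i(z),\ r\text{ admissible}\,\},
\]
with $\sup\emptyset=0$. The function $\mathsf M$ is semilinear. By Proposition \ref{def}, $\mathsf M(\tau(x))$ is the supremum of $g(h_L(W))$ over those $W\in\cO_{x_L}$ over which $\phi$ splits. As $g>0$, it is zero exactly when there is no such $W$.

Otherwise the supremum is attained. Indeed, fix $z$ and $i$, and let $r$ run over the admissible elements of $D_i(z)$. The points $(\log r,\log G_i(z,r))$ form a closed subset of $\R^{n+1}$ defined by a Boolean combination of linear inequalities. Such a set is a finite union of closed convex polyhedra, and a linear function which is bounded above on a non-empty closed polyhedron has a maximum on it.

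Put $M_g=\mathsf M\circ\tau|_\Upsilon$. It is semilinear, so $\log M_g$ is piecewise linear. If $\gamma=\psi(e,x)$, then $\tau(\gamma)=\tau(x)$, and hence $M_g(\gamma)=\mathsf M(\tau(x))$. Finally, $M_g$ is not identically zero by Lemma \ref{nonzero}. This proves (2).
\end{proof}

\section{Return to the projective line}

Let $V=V'=\PP^1_k$. The statement which motivates \cite{W}, Theorem 1.2 of that paper, measures discs in the single coordinate $T_1/T_0$. It concerns the function $\rho$ whose value at $x\ne\infty$ is the supremum of the $r\le1$ such that $\phi$ splits over $B_0(x_L,r)$, with $\sup\emptyset=0$.

Proposition \ref{def} applies on all of $V_0$, so
\[
\rho(x)=\sup\big(D_0(\tau(x))\cap(0,1]\big).
\]
This supremum is independent of $L$, and is attained when it is positive. The point $\infty$ is cut out by $\langle T_0\rangle=0$. Whatever value is assigned to $\rho(\infty)$, the function $\rho$ is therefore a semilinear function of $\tau$. It is constant along the fibres of the retraction $\psi$ above, $\log\rho$ is piecewise linear on $\Upsilon$, and $\rho$ is not identically zero by Lemma \ref{nonzero} applied with $V^\circ\subset V_0$.

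\end{document}
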